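\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bK}{{\bf K}}
\newcommand{\br}{{\bf r}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bub}{\bar{\bf u}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\G}{{\cal G}}
\newcommand{\T}{{\cal T}}

\begin{document}

\title{The Double Peak in Particle Correlations\\ off Saturated QCD Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine analytically when the azimuthal correlation of a quark-gluon pair
produced off a saturated target has its maxima away from $180^\circ$. Baier,
Kovner, Nardi and Wiedemann observed this double peak numerically, in a narrow
range of momenta around $Q_s$. We work at leading order with Gaussian target
averages, for targets whose dipole exponent is concave in the squared dipole
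size. We find that the range has no upper end. For equal, large momenta the peak
is split for every such target if the gluon momentum fraction is below $z_c$,
where $z_c\simeq0.588$ for three colors and $z_c=1-1/\sqrt3$ for infinitely many.
This threshold is optimal, and it holds at all rapidities when the exponent obeys
the fixed coupling Balitsky-Kovchegov equation. For soft gluons and many colors we
also treat the cross section to all orders in $Q_s/p$. A quadratic exponent gives
a double peak at every momentum, while every other target in the class gives a
single peak at small momenta. Finally, we obtain a condition under which the dip
survives a Sudakov factor and the integration over the associated momentum.
\end{abstract}

\section{Introduction}

Back-to-back correlations of forward particles are among the main observables in
the search for gluon saturation at RHIC and the LHC. The away-side peak is
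suppressed when the target is a nucleus~\cite{PHENIX,STAR,ATLAS}. Since a change
in the height or width of a peak can have several causes, it is of interest to
know when saturation changes its shape qualitatively.

Baier, Kovner, Nardi and Wiedemann (BKNW)~\cite{BKNW} found such a change in
$qA\to qgX$. They evaluated the cross section numerically for one model of the
target, for a soft gluon and a large number of colors $N$. For equal quark and
gluon momenta between about $0.6\,Q_s$ and $1.4\,Q_s$, the peak was split in two.
They attributed this to coherent scattering of the pair, argued that the effect is
confined to momenta near $Q_s$, and left open its fate under low-$x$ evolution.

The cross section is now known much more generally. It has been derived for any
gluon momentum fraction~\cite{NSZZ,Marquet}, and its infrared logarithm has been
identified with double parton scattering~\cite{LM}. For hard pairs it reduces to
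transverse momentum dependent (TMD) gluon distributions~\cite{DMXY,ITMD,MPR}.
These are known in closed form for a quadratic dipole exponent~\cite{vH}, and in
terms of the dipole for Gaussian targets at any $N$~\cite{CKS}. Recent work adds
Sudakov resummation~\cite{MXY,SWXY,dihadron} and tests the Gaussian approximation
against JIMWLK evolution~\cite{CK}; see~\cite{review} for a review.

The double peak itself is well understood only when the gluon is replaced by a
real or virtual photon~\cite{JMR,SXZ}. There the cross section vanishes at zero
recoil. For a gluon it does not, because a second TMD fills the dip. A depletion
near $180^\circ$ appears in numerical dijet spectra for particular gluon
distributions~\cite{KS,vH}. We know of no result that decides the competition
between the two TMDs for a general class of targets, or that settles the question
analytically outside the hard limit.

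Our first aim is to supply such a result for hard pairs. We prove an optimal
inequality between the two contributions, valid for any $N$ and any momentum
fraction. It shows that the double peak persists at arbitrarily large momenta and
rapidities, within the approximations stated below. Our second aim is to
understand the window seen in~\cite{BKNW}, using the full cross section. We show
that a lower edge is a general property of targets with a non-quadratic exponent.
The upper edge is absent once the infrared cut-off is removed.

Section~\ref{sec2} contains the definitions and all results. The remaining
sections give the derivations: the recoil distribution in Section~\ref{sec3}, the
inequalities in Section~\ref{sec4}, and the analysis of the full cross section in
Section~\ref{sec5}. An auxiliary property of the evolution equation is proved in
the Appendix.

\section{The double peak in $q\,A\to q(\bk)\,g(\bp)\,X$}
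\label{sec2}

We take $k=p$ unless stated otherwise. The recoil $\bK=\bk+\bp$ and the azimuthal
angle $\Delta\phi$ are then related by $K^2=2p^2(1+\cos\Delta\phi)$. We speak of
a double peak if the maximum of the distribution lies at $\Delta\phi=\pi\pm\delta$
with $0<\delta<\pi$.

\subsection{Cross section and class of targets}

Write $dN/dy\,d\bk\,d\bp=(\alpha_sC_F/\pi^2)\,\sigma$. For a soft gluon and large
$N$, the expression of~\cite{BKNW} with a cut-off $R$ on the size of the pair is
\begin{align}
\sigma_R&=\int\frac{d\br}{(2\pi)^4}\int_{u,\bar u<R}\!d\bu\,d\bub\;
e^{-i\bk\cdot\br-i\bp\cdot\brho}\,\frac{\bu\cdot\bub}{u^2\bar u^2}\nonumber\\
&\quad\times\big[Q\,S(\brho)+S(\br)-S(\bu)S(\br+\bu)-S(\bub)S(\br-\bub)\big].
\label{full}
\end{align}
Here $\bu$ and $\bub$ are the quark-gluon separations in the amplitude and its
conjugate, and $\brho=\br+\bu-\bub$. The dipole is $S=e^{-v}$. The quadrupole
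of~\cite{JMK,BKNW} can be written as
\begin{gather}
Q=e^{-D}+\T I,\qquad I=\int_0^1d\tau\,e^{-\tau D-(1-\tau)A},\label{quad}\\
A=v(\br)+v(\brho),\qquad D=v(\bu)+v(\bub),\qquad
\T=v(\br+\bu)+v(\br-\bub)-A.\nonumber
\end{gather}
We shall need the momentum broadening distributions
\begin{equation}
F_t(q)=\int\frac{d\br}{(2\pi)^2}\,e^{-i{\bf q}\cdot\br-t\,v(\br)} .
\end{equation}

We regard $v$ as a function of $s=r^2$, and primes on $v$ denote $d/ds$. A target
is called \emph{admissible} if
\begin{equation}
v\ \text{is concave in } s,\qquad
v=O(r^{1+\epsilon})\ \ (r\to0),\qquad
v/\ln r\to\infty\ \ (r\to\infty),
\label{adm}
\end{equation}
for some $\epsilon>0$. Such a $v$ is strictly increasing. Where necessary, $v''$
is read as a negative measure. The model of~\cite{BKNW},
\begin{equation}
v=\frac{Q_{s,0}^2}{8}\,s\ln\Big[\frac1{s\Lambda^2}+a\Big],\qquad a>1,
\label{model}
\end{equation}
is admissible, since $v''=-Q_{s,0}^2/[8s(1+a\Lambda^2s)^2]$. So is the
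\emph{harmonic} target $v=Q_F^2r^2/4$~\cite{GBW}.

For an admissible target we show in Section~\ref{sec5b} that
\begin{equation}
\sigma_R=2\pi\ln(R/R_0)\,F_1(k)F_2(p)+\sigma+o(1),\qquad R\to\infty,
\label{ped}
\end{equation}
where $R_0$ is an arbitrary length. The logarithm is the double parton scattering
term of~\cite{LM}. It does not depend on $\Delta\phi$, so the positions of the
maxima can be studied without a cut-off. From now on $\sigma$ denotes the finite
part.

\subsection{Recoil distribution of hard pairs}

For hard pairs we allow any $N\ge2$ and any gluon momentum fraction $z$. We use
the established leading power result~\cite{DMXY,MPR}: for $p\to\infty$ at fixed
$K$, the target average may be replaced by its term bilinear in $\bu$ and $\bub$.
For a Gaussian target this gives (Section~\ref{sec3})
\begin{gather}
\sigma\simeq\frac{1+(1-z)^2}{2p^4}\,\G(K),\qquad
\G(K)=\int\frac{d\br}{(2\pi)^2}\,e^{-i\bK\cdot\br}\,G(r),\label{hard}\\
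G=-\kappa^2\,\nabla^2e^{-cv}+h(v)\,\nabla^2v,\qquad
h(v)=\sum_\pm b_\pm\frac{e^{-cv}-e^{-c_\pm v}}{v},
\label{G}
\end{gather}
with the color factors
\begin{equation}
\kappa=\frac{N^2}{N^2-1}-z,\quad c=1-\frac1{N^2},\quad
c_\pm=c+2\pm\frac2N,\quad b_\pm=\frac{N(N\pm2)}{4(N\pm1)^2}.
\label{colors}
\end{equation}
Equation~(\ref{G}) is a combination of known Gaussian TMDs~\cite{CKS}, arranged by
final color state as in~\cite{NSZZ}. In the first term the pair leaves the target
as a color triplet. This term contributes $\kappa^2K^2F_c(K)$ to $\G$ and vanishes
for back-to-back pairs. In the second term the pair is excited to a higher
representation, and this term fills the dip.

\subsection{Angular correlations - large momenta}

Our main result bounds the second term by the first. Define
\begin{equation}
B_\theta=\sum_\pm b_\pm\Big[1-\Big(\frac{c}{c_\pm}\Big)^{\theta}\Big],\qquad
B=B_1,\qquad
Q_*^2=\frac{4\int_0^\infty ds\,e^{-cv}}{\int_0^\infty ds\,s\,e^{-cv}} .
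\end{equation}
The scale $Q_*$ is a saturation momentum; for the harmonic target $Q_*^2=cQ_F^2$.
\emph{For every admissible target and every $K$,}
\begin{equation}
\kappa^2-B-\kappa^2\frac{K^2}{Q_*^2}\ \le\
\frac{\G(K)-\G(0)}{K^2F_c(0)}\ \le\ \kappa^2+2B .
\label{main}
\end{equation}
The constant $B$ contains only color factors. Every admissible target therefore
produces a double peak at all sufficiently large $p$ if $\kappa^2>B$, that is, if
\begin{equation}
z<z_c=\frac{N^2}{N^2-1}-\sqrt B=
\begin{cases}
\frac98-\sqrt{\frac{369}{1280}}\simeq0.588, & N=3,\\[1mm]
1-\frac1{\sqrt3}\simeq0.423, & N=\infty .
\end{cases}
\label{zc}
\end{equation}
The maxima are displaced by $\delta\simeq K_{\max}/p$, where
\begin{equation}
K_{\max}\ \ge\ \frac{\kappa^2-B}{2\kappa\sqrt{\kappa^2+2B}}\;Q_* .
\label{kmax}
\end{equation}
\emph{The threshold $z_c$ is optimal:} for $z\ge z_c$ the harmonic target gives a
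strictly decreasing $\G(K)$.

The case studied in~\cite{BKNW} is $z\to0$, $N=\infty$, well inside the
region~(\ref{zc}). Pairs at equal rapidity have $z=1/2$. They are inside the region
for $N=3$ but not for $N=\infty$, so the large-$N$ approximation can give the wrong
shape for them.

To indicate the size of the effect, take the harmonic target with $z\to0$ and
$N=\infty$. Then $t=K_{\max}^2/Q_F^2$ solves $2t(1-t)=e^{2t/3}-1$, so $t\simeq0.59$
and $\delta\simeq0.77\,Q_F/p$. The maxima lie $30\%$ above the value at
$180^\circ$. Thus the dip narrows as $p$ grows, but keeps its relative depth.

\subsection{Angular correlations - small and intermediate momenta}

We return to the full expression~(\ref{full}). \emph{For the harmonic target there
is a double peak at every $p>0$.} In units $Q_F=1$ we prove that
\begin{equation}
\frac{\partial\sigma}{\partial K^2}\bigg|_{\Delta\phi=\pi}\ge
\frac{e^{-p^2}-e^{-3p^2/2}}{\pi p^2}>0,\qquad\quad
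\frac{\partial\sigma}{\partial K^2}\bigg|_{\Delta\phi=0}<0 .
\label{allp}
\end{equation}
Both $\Delta\phi=\pi$ and $\Delta\phi=0$ are therefore strict local minima. No
expansion in $Q_F/p$ is made here.

For a general admissible target, the angular dependence at small $p$ is
\begin{equation}
\sigma=\sigma_0(p)-\frac{m_1-m_0^2}{8\pi}\cos\Delta\phi+O(p^2),\qquad
m_j=\int_0^\infty ds\,s^je^{-v},
\label{smallp}
\end{equation}
where $\sigma_0$ does not depend on the angle. \emph{One has $m_1>m_0^2$ for every
admissible target except the harmonic one.} Every non-harmonic target thus gives a
single back-to-back peak at small $p$ and a double peak at large $p$. In the
model~(\ref{model}), the lower edge of the window exists because of the logarithm.

Why then does an upper edge appear in~\cite{BKNW}? With the sharp cut-off used
there, the triplet part of $\sigma_R$ behaves at large $p$ as
\begin{equation}
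\sigma_R^{\rm coh}=\big[1-S(R)\big]^2\,
\frac{2\cos^2(pR-\pi/4)}{\pi R\,p^3}\,F_1(K)+o(p^{-3}).
\label{edge}
\end{equation}
This is diffraction from the edge of the cut-off. It is largest at $K=0$, and it
falls one power of $p$ more slowly than~(\ref{hard}). The two become comparable at
$p\sim Q_F^2R$, where we take $Q_F^2=4v/r^2$ at $v=1$. For the parameters
of~\cite{BKNW} and $R=1/\Lambda$ this is about $2$~GeV, or $1.5\,Q_s$. This last
comparison is only an estimate, and we have not repeated their numerical
integration. It suggests that~(\ref{edge}) is responsible for the reported edge at
$1.4\,Q_s$.

\subsection{Low-$x$ evolution, acoplanarity and soft radiation}
\label{sec2e}

In the Gaussian approximation $e^{-v}$ obeys the Balitsky-Kovchegov (BK)
equation~\cite{Bal,Kov}, also at finite $N$~\cite{KKRW}. The usual way to evolve
the cross section is to insert this $v$ in the Gaussian target averages. At fixed
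coupling the BK equation preserves admissibility (see the Appendix). \emph{With this
prescription, Eqs.~(\ref{main})--(\ref{kmax}) hold at every rapidity $Y$.} The
harder momentum tail generated by the evolution cannot remove the double peak.
Wherever geometric scaling~\cite{IIM} holds, $\G$ depends only on $K/Q_s(Y)$, and
the maxima move apart as $\delta\propto Q_s(Y)/p$.

One may also let the Gaussian weight vary with the depth $\tau$ in the target, as
in~\cite{CK}, so that $v=\int_0^1d\tau\,v_\tau$. If $v$ is admissible and each
$v_\tau\ge0$ is concave in $s$, the lower bound in~(\ref{main}) holds with $B$
replaced by $b_++b_-$. For $N=3$ this gives a double peak for
$z<(9-\sqrt{27})/8\simeq0.475$, whatever the longitudinal profile.

Two further effects work against the dip. The first is soft radiation. In the
double logarithmic approximation it multiplies $G(r)$ by a Sudakov factor
$0<\omega\le1$~\cite{MXY}. The second is that one often measures the acoplanarity,
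that is, $\G$ integrated over the component of $\bK$ along the trigger. Suppose
that $-d\ln\omega/d\ln s\le\eta$ for all $s$, and that the admissible $v$ is
concave in $s^\gamma$ for some $\gamma\le1$. The choice $\gamma=1$ is always
allowed. Set
\begin{equation}
\theta=\frac{1-\eta}{\gamma}\quad\text{for } k=p,\qquad\quad
\theta=\frac{\frac12-\eta}{\gamma}\quad\text{for the acoplanarity.}
\end{equation}
\emph{The leading power distribution has a local minimum at $180^\circ$ if
$\theta>0$ and}
\begin{equation}
\kappa^2\theta^2>B_\theta .
\label{crit}
\end{equation}
For $N=3$ this reads
\begin{equation}
(9-8z)^2\,\theta^2>27-15\,(1/4)^\theta-12\,(2/5)^\theta .
\end{equation}
The bound behind~(\ref{crit}) is an equality for the pure powers $v\propto s^\gamma$,
$\omega\propto s^{-\eta}$.

Since $B_\theta/\theta^2$ decreases with $\theta$, an anomalous dimension
$\gamma<1$ favors the dip and soft radiation opposes it. For $N=3$ and $\omega=1$,
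the dip survives in the acoplanarity for every admissible target if $z\le0.26$. For
$k=p$ and $z\to0$, it survives any Sudakov factor with $\eta\le2/3$. The physical
$\eta$ grows with $p$, so at very large momenta~(\ref{crit}) eventually fails.

\section{The recoil distribution for arbitrary $N$}
\label{sec3}

We derive~(\ref{G}) in order to fix the color factors. In a Gaussian target, a color
singlet set of Wilson lines with charges $T_i$ at positions ${\bf x}_i$ evolves over
the depth $0\le\tau\le1$ with the generator
\begin{equation}
H=\frac2N\sum_{i<j}T_i\cdot T_j\;v({\bf x}_i-{\bf x}_j).
\end{equation}
A dipole with Casimir $C$ thus equals $\exp(-2Cv/N)$. The pair enters as a triplet.
It can leave as a triplet or in one of two representations with
$C_\pm=C_F+N\pm1$, which for $N=3$ are the ${\bf 15}$ and the $\bar{\bf 6}$. The
values of $2C/N$ are the numbers $c$ and $c_\pm$ of~(\ref{colors}).

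In the amplitude the gluon is at $\br+(1-z)\bu$ and the quark at $\br-z\bu$. In the
conjugate amplitude they are at $(1-z)\bub$ and $-z\bub$. Put $T=T_g+T_q$ and
$X=(1-z)T-T_q$, and use bars for the conjugate amplitude. The terms of $H$ that
contribute at order $u_i\bar u_j$ are
\begin{equation}
\frac2N\Big[v\;T\cdot\bar T+u_i\partial_iv\;X\cdot\bar T
-\bar u_j\partial_jv\;T\cdot\bar X
-u_i\bar u_j\,\partial_i\partial_jv\;X\cdot\bar X\Big].
\label{Hexp}
\end{equation}
The integrals over $\bu$ and $\bub$ replace $u_i\bar u_j$ by
$(2\pi)^2\delta_{ij}/p^4$. Hence $G$ is the trace of the coefficient of
$u_i\bar u_j$ in $e^H$.

On singlets $\bar T=-T$, so the first three terms of~(\ref{Hexp}) do not change the
representation of the pair. Within the triplet, $T_q$ acts as $-T/(N^2-1)$ and $X$
as $\kappa T$. The two linear terms therefore contribute
$-\kappa^2c^2(\nabla v)^2e^{-cv}$.

The operator $-X\cdot\bar X$ maps the color density matrix $\varrho$ to
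$X^a\varrho X^a$. It leaves the pair in the triplet with weight $\kappa^2C_F$, which
contributes $\kappa^2c\,\nabla^2v\,e^{-cv}$. The triplet terms add up to
$-\kappa^2\nabla^2e^{-cv}$.

Only the part $T_q$ of $X$ can excite the pair. The weights $w_\pm$ of the two
transitions follow from $T_q^aT_q^a=C_F$ and $T_q^aT_q^bT_q^a=-T_q^b/2N$, together
with the eigenvalues $-N,\pm1$ of $2T_q\cdot T_g$. With $w_0=C_F/(N^2-1)^2$,
\begin{equation}
w_0+w_++w_-=C_F,\qquad -Nw_0+w_+-w_-=\tfrac12 ,
\end{equation}
so that $w_\pm=N(N\pm2)/[4(N\pm1)]$ and $2w_\pm/N=b_\pm(c_\pm-c)$. The transitions
contribute
\begin{equation}
G^{\rm exc}=\sum_\pm b_\pm(c_\pm-c)\int_0^1d\tau\;\nabla^2v_\tau\,
\exp\Big[-cv-(c_\pm-c)\int_\tau^1d\tau'\,v_{\tau'}\Big].
\label{layer}
\end{equation}
We have allowed $v_\tau$ to depend on the depth, which does not affect the triplet
term. For $v_\tau=v$ one obtains $h(v)\nabla^2v$, and~(\ref{G}) follows.

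As a check, take a dilute target with $z\to0$. Then $G=2\nabla^2v$, and the
model~(\ref{model}) gives $\sigma=Q_{s,0}^2/(\pi p^4K^2)$ for $\Lambda\ll K\ll p$.
This agrees with the perturbative limit in~\cite{BKNW}.

\section{Bounds on the recoil distribution}
\label{sec4}

\subsection{An integral inequality}

Let $\theta>0$, and let $f(v)\ge0$ be such that $f/v^\theta$ is non-decreasing. Then
\begin{equation}
\int_0^\infty dv\,f\,h\ \le\ \frac{B_\theta}{\theta}\int_0^\infty dv\,f\,c\,e^{-cv}.
\label{lemma}
\end{equation}
We use the single crossing argument familiar from reliability theory~\cite{BP}. For
$f=v^\theta$ both sides equal $\Gamma(\theta)c^{-\theta}B_\theta$. The function
$e^{cv}h$ is a positive combination of terms $(1-e^{-(c_\pm-c)v})/v$, so it
decreases. Hence
\[
\Phi(v)=\frac{B_\theta}{\theta}\,c\,e^{-cv}-h(v)
\]
changes sign exactly once, from negative to positive, at some $v_*$. With
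$\varphi=f/v^\theta$ we obtain
\[
\int dv\,f\,\Phi=\int dv\,[\varphi(v)-\varphi(v_*)]\,v^\theta\,\Phi\ \ge\ 0,
\]
which is~(\ref{lemma}).

\subsection{The threshold $z_c$}

From~(\ref{G}),
\begin{equation}
\G(K)-\G(0)=\kappa^2K^2F_c(K)-\frac1{4\pi}\int_0^\infty ds\,
[1-J_0(Kr)]\,h(v)\,\nabla^2v ,
\label{diff}
\end{equation}
where $\nabla^2v=4(v'+sv'')$. For an admissible target
\begin{equation}
4sv''\le\nabla^2v\le4v',\qquad sv'\le v .
\label{conc}
\end{equation}
Together with~(\ref{adm}), this ensures that the integrals below converge and that
boundary terms vanish. We also use $0\le1-J_0(Kr)\le K^2s/4$, which gives
\begin{equation}
1-K^2/Q_*^2\le F_c(K)/F_c(0)\le1 .
\label{Fb}
\end{equation}

Take $v$ as the integration variable. By concavity $s(v)/v$ is non-decreasing,
so~(\ref{lemma}) applies with $f=s$ and $\theta=1$:
\begin{equation}
\int ds\,s\,v'h=\int dv\,s\,h\ \le\ B\int dv\,s\,c\,e^{-cv}
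=B\int ds\,e^{-cv}=4\pi B\,F_c(0).
\label{key}
\end{equation}
The integral in~(\ref{diff}) is at most $K^2\int ds\,s\,v'h$. With~(\ref{Fb})
and~(\ref{key}), this proves the lower bound in~(\ref{main}). The same integral is
at least
\begin{equation}
K^2\!\int ds\,s^2v''h=-K^2\!\int ds\,\Big[2s\,v'h+(sv')^2\frac{dh}{dv}\Big]
\ \ge\ -2K^2\!\int ds\,s\,v'h ,
\end{equation}
since $h$ decreases. This proves the upper bound.

Let $\kappa^2>B$. By the lower bound, $\G-\G(0)$ reaches at least the value
$F_c(0)Q_*^2(\kappa^2-B)^2/4\kappa^2$. By the upper bound it cannot do so at a
smaller $K$ than the one in~(\ref{kmax}). The maximum is attained, because $\G\to0$
at large $K$, while $\pi\G(0)=-\int ds\,s\,v'^2\,dh/dv>0$.

To see that $z_c$ is optimal, take $v=r^2/4$. Then $\nabla^2v=1$ and
$F_t(K)=e^{-K^2/t}/\pi t$, so that
\begin{equation}
\G=\kappa^2K^2F_c(K)+\sum_\pm b_\pm\int_c^{c_\pm}dt\,F_t(K).
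\label{Gh}
\end{equation}
For $K>0$,
\begin{equation}
\pi\frac{\partial\G}{\partial K^2}
=\frac{\kappa^2}{c}\Big(1-\frac{K^2}{c}\Big)e^{-K^2/c}
-\sum_\pm b_\pm\int_c^{c_\pm}\frac{dt}{t^2}\,e^{-K^2/t}
<\frac{\kappa^2-B}{c}\,e^{-K^2/c}.
\end{equation}
Thus $\G$ is strictly decreasing when $\kappa^2\le B$.

For a target with concave layers, (\ref{conc}) gives $s\nabla^2v_\tau\le4v_\tau$.
After this replacement the integrand of~(\ref{layer}) is a total derivative in
$\tau$, and
\[
s\,G^{\rm exc}\le4\sum_\pm b_\pm\big(e^{-cv}-e^{-c_\pm v}\big)
\le4(b_++b_-)\,e^{-cv}.
\]
Using $G^{\rm exc}$ in place of $h\nabla^2v$ in~(\ref{diff}) gives the lower bound
stated in Section~\ref{sec2e}.

\subsection{Sudakov factor and acoplanarity}

Up to a positive constant, the second derivative of the distribution at zero recoil
is $-\int ds\,f\,G$. Here $f=s\,\omega$ for $k=p$. For the acoplanarity the Fourier
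transform is one-dimensional, and $f=s^{1/2}\omega$. In both cases
$s\,df/ds\ge\gamma\theta f$.

Concavity in $s^\gamma$ gives $\nabla^2v\le4\gamma v'$ and makes $s^\gamma/v$
non-decreasing. Therefore
$f/v^\theta=(f/s^{\gamma\theta})(s^\gamma/v)^\theta$ is non-decreasing. We integrate
the triplet term by parts once and apply~(\ref{lemma}):
\begin{align}
-\int ds\,f\,G&=4\kappa^2\int dv\;s\frac{df}{ds}\,c\,e^{-cv}
-\int ds\,f\,h\,\nabla^2v\nonumber\\
&\ge4\gamma\int dv\,f\,\big[\kappa^2\theta\,c\,e^{-cv}-h\big]
\ \ge\ \frac{4\gamma}{\theta}\big(\kappa^2\theta^2-B_\theta\big)
\int dv\,f\,c\,e^{-cv}.
\end{align}
This proves~(\ref{crit}). For pure powers every step is an equality.

\section{The quark-gluon cross section to all orders in $Q_s/p$}
\label{sec5}

\subsection{The coherent term}

We split~(\ref{full}) as $\sigma_R=\sigma_R^{\rm coh}+\sigma_R^{\rm exc}$, where the
second part contains the term $\T I$ of the quadrupole. This corresponds to the
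large-$N$ color decomposition of~\cite{NSZZ}. In the first part the $\br$ integral
gives $F_1(K)$, and the other two integrals factorize:
\begin{align}
\sigma_R^{\rm coh}&=F_1(K)\,\bigg|\int_{u<R}\frac{d\bu}{2\pi}\,\frac{\bu}{u^2}
\big[S(\bu)\,e^{i\bk\cdot\bu}-e^{-i\bp\cdot\bu}\big]\bigg|^2
=F_1(K)\,\bigg|M\frac{\bk}{k^2}+M_0\frac{\bp}{p^2}\bigg|^2,\nonumber\\
M&=k\int_0^Rdu\,J_1(ku)\,S(u),\qquad M_0=1-J_0(pR).
\end{align}
For $k=p$ this is
\begin{equation}
\sigma_R^{\rm coh}=F_1(K)\bigg[\frac{(M_0-M)^2}{p^2}+\frac{M_0M\,K^2}{p^4}\bigg].
\label{coh}
\end{equation}
An integration by parts gives
\[
M_0-M=-[1-S(R)]\,J_0(pR)-\int_0^Rdu\,J_0(pu)\,\frac{dS}{du}.
\]
By~(\ref{adm}) and~(\ref{conc}), $dS/du$ is bounded. The last integral is then
$o(p^{-1/2})$ by the Riemann-Lebesgue lemma, which proves~(\ref{edge}). If instead
$R\to\infty$ at fixed $p$, then $M_0\to1$ and $M\to\int_{q<k}d{\bf q}\,F_1(q)$.

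\subsection{Removal of the cut-off and the limit of small momenta}
\label{sec5b}

The term $\sigma_R^{\rm exc}$ is the Fourier transform in $\br$ and $\brho$ of
\begin{equation}
\Xi_R(\br,\brho)=S(\brho)\int_{u,\bar u<R}d\bu\;
\frac{\bu\cdot\bub}{u^2\bar u^2}\;\T I,\qquad \bub=\bu+\br-\brho .
\end{equation}
Since $v$ increases and $v/r^2$ does not, $\sqrt v$ is subadditive. Hence
$v(\br)\le3[v(\brho)+D]$, and
\begin{equation}
S(\brho)\,e^{-\tau D-(1-\tau)A}\le E\,e^{-\tau D/2},\qquad
E=e^{-v(\br)/6-v(\brho)/2}.
\label{E}
\end{equation}
In particular $S(\brho)I\le E\min(1,2/D)$. By~(\ref{adm}), $E$ falls faster than any
power of $r$ and $\rho$.

Set $R_0=1$ and $L=1+r+\rho$. In the region $u<3L$ we have $\T=O(L^2)$. This region
contributes at most a constant times $EL^2[1+\ln(L/|\br-\brho|)]$.

In the region $u>3L$ we use $(D-A)I=e^{-A}-e^{-D}$ to write
\begin{equation}
\T I=e^{-A}-e^{-D}+\big[v(\bu+\br)-v(\bu)+v(\bub-\br)-v(\bub)\big]\,I .
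\label{TI}
\end{equation}
The bracket is $O(DL/u)$, because $0\le sv'\le v$. After multiplication by
$S(\brho)$, the last two terms are therefore $O(Ee^{-D/2})$ and $O(EL/u)$. The kernel
$\bu\cdot\bub/u^2\bar u^2$ equals $[1+O(L/u)]/u^2$. The only divergence thus comes
from $e^{-A}/u^2$, and it equals $2\pi\ln R\;S(\br)S^2(\brho)$. The remainder
converges as $R\to\infty$, and it is dominated by a function with finite moments of
all orders. This proves~(\ref{ped}).

It also shows that the finite part $\sigma^{\rm exc}$ is smooth in $\bk$ and $\bp$.
Being even under $(\bk,\bp)\to(-\bk,-\bp)$, it is constant up to $O(p^2)$. In the
coherent term we insert
\[
F_1(K)=\frac1{4\pi}\Big(m_0-\frac{m_1K^2}{4}\Big)+O(K^4),\qquad
M=\frac{m_0p^2}{4}+O(p^4),
\]
and obtain~(\ref{smallp}). The remainder is $O(p^2)$ together with its angular
derivatives.

Finally, $v-s/m_0$ is concave and vanishes at $s=0$. Unless it vanishes identically,
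the function $e^{-v}-e^{-s/m_0}$, whose integral is zero, changes sign once, from
negative to positive. Its first moment $m_1-m_0^2$ is then strictly positive. This is
a standard moment inequality for log-convex functions~\cite{BP}.

\subsection{The harmonic target}

Let $v=r^2/4$, so that $\T=\bu\cdot\bub/2$. We abbreviate
\[
\alpha=1-\tau,\qquad\beta=2-\tau,\qquad n=\alpha+\beta=3-2\tau .
\]
It is convenient to regulate by $\tau>\tau_0$ instead of $u<R$. This multiplies the
term $e^{-A}$ in~(\ref{TI}) by $e^{-\tau_0u^2/2}$ at large $u$, and amounts to a
different choice of $R_0$ in~(\ref{ped}).

We write $e^{-\beta v(\brho)}$ as a Fourier integral. The integrals over $\bu$ and
$\bub$ then factorize. Each of them gives $2\pi\,\partial\psi_j/\partial l_i$, where
$\psi_j=l_j(1-e^{-l^2/\tau})/l^2$. Summing over $i$ and $j$, we find
\begin{gather}
\sigma^{\rm exc}=\int\frac{d\tau}{\tau^2}\int d\bl\;
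F_\alpha(\bk+\bl)\,F_\beta(\bp-\bl)\,W(l^2/\tau),\label{exc1}\\
W(t)=e^{-2t}+\Big(e^{-t}-\frac{1-e^{-t}}{t}\Big)^2 .\nonumber
\end{gather}
For $p\to\infty$ we have $W\to1/t^2$, and
$p^4\sigma\to K^2F_1(K)+\frac12\int_1^3dt\,F_t(K)$. This reproduces~(\ref{Gh})
directly from the full cross section.

The identity $W=2e^{-2t}-\frac{d}{dt}[(1-e^{-t})^2/t]$ shows that
$W=\int d\mu(\lambda)\,e^{-\lambda t}$, where
\begin{equation}
\int d\mu\;g(\lambda)=\int_0^1d\lambda\,\lambda\,g(\lambda)
-\int_1^2d\lambda\,\lambda\,g(\lambda)+2g(2).
\label{mu}
\end{equation}
The $\bl$ integral is now Gaussian:
\begin{equation}
\sigma^{\rm exc}=\frac1\pi\int\frac{d\tau}{\tau}\int\frac{d\mu(\lambda)}{\Omega}\,
\exp\Big[-\frac{\tau K^2+\lambda(\beta k^2+\alpha p^2)}{\Omega}\Big],\qquad
\Omega=\tau n+\lambda\alpha\beta .
\label{exc2}
\end{equation}
The residue at $\tau=0$ is $\pi F_1(k)F_2(p)$, as required by~(\ref{ped}). The
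derivative with respect to $K^2$ needs no regulator. For $k=p$ the coherent
term~(\ref{coh}) is
\begin{equation}
\sigma^{\rm coh}=\frac{e^{-K^2}}{\pi p^4}
\Big[p^2e^{-2p^2}+\big(1-e^{-p^2}\big)K^2\Big].
\label{cohh}
\end{equation}

Consider first $\Delta\phi=\pi$. Both slopes are Laplace transforms in $p^2$:
\begin{equation}
\pi\frac{\partial\sigma}{\partial K^2}\bigg|_{K=0}
=\int_0^2d\xi\,\min(\xi,1)\,e^{-\xi p^2}
-\int_0^1d\tau\int\frac{d\mu(\lambda)}{\Omega^2}\,e^{-p^2\lambda n/\Omega}.
\label{slope}
\end{equation}
We put $\xi=\lambda n/\Omega$ in the second term and treat the three parts
of~(\ref{mu}) in turn.

(i) At $\lambda=2$ one has $\Omega=4-3\tau$ and $d\xi=2\,d\tau/\Omega^2$, with
$3/2\le\xi\le2$. This part cancels the range $\xi>3/2$ of the first integral exactly.

(ii) The range $1<\lambda<2$ contributes positively to~(\ref{slope}), and we drop it.

(iii) The range $0<\lambda<1$ contributes $-\int d\xi\,g(\xi)e^{-\xi p^2}$ with some
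density $g\ge0$. At fixed $\tau$,
\[
\frac{\lambda\,d\lambda}{\Omega^2}=\frac{\xi\,d\xi}{n\,(n-\alpha\beta\xi)} .
\]
Since $n\ge1$ and $n-\alpha\beta=1+\tau-\tau^2\ge1$, we have $g(\xi)\le\xi$ for
$\xi\le1$. Moreover $\Omega$ is concave in $\tau$, so that
$\Omega\ge2\lambda(1-\tau)+\tau$ and $\int_0^1d\tau/\Omega^2\le1/(2\lambda)$. Hence
$\int d\xi\,g\le1/2$, and
\[
\int_0^1d\xi\,(\xi-g)\,e^{-\xi p^2}-\int_1^\infty d\xi\,g\,e^{-\xi p^2}
\ \ge\ e^{-p^2}\Big(\frac12-\int d\xi\,g\Big)\ \ge\ 0 .
\]
What remains of~(\ref{slope}) is $\int_1^{3/2}d\xi\,e^{-\xi p^2}$. This is the first
inequality in~(\ref{allp}).

Now consider $\Delta\phi=0$, where $K^2=4p^2$. The slope of~(\ref{cohh}) has the sign
of
\[
\big(1-e^{-p^2}\big)(1-4p^2)-p^2e^{-2p^2}.
\]
This is negative, because $0<1-e^{-p^2}<p^2$ and $1-4p^2<e^{-2p^2}$. In~(\ref{exc1})
we average over the direction of $\bl$. The angle $\Delta\phi$ then enters only
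through the Bessel function $I_0(2l\,|\bk/\alpha-\bp/\beta|)$, and
\[
\Big|\frac{\bk}{\alpha}-\frac{\bp}{\beta}\Big|^2
=\frac{n^2p^2}{\alpha^2\beta^2}-\frac{K^2}{\alpha\beta}.
\]
As $W>0$, the term $\sigma^{\rm exc}$ decreases with $K^2$. This proves the second
inequality in~(\ref{allp}).

\section{Conclusions}

We have shown that the double peak found by BKNW is not confined to momenta near the
saturation scale. Pairs that leave the target as color triplets cannot be produced at
zero recoil in the hard limit. Pairs in higher representations fill this dip, but
concavity of the dipole exponent limits their effect by a pure color factor. The
result is the optimal threshold~(\ref{zc}), which is the same for all admissible
targets and, with the BK exponent, for all rapidities. For the cross section
of~\cite{BKNW} without a cut-off, the harmonic target gives a double peak at every
momentum. Every other admissible target gives a single peak at small momenta and a
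double peak at large ones.

Several questions remain open. For non-harmonic targets we have not shown that the
shape changes only once as $p$ grows. Our treatment of evolution assumes a fixed
coupling and a Gaussian weight. We have not proved that the rapidity layers of the
history dependent truncation of~\cite{CK} are concave, and full JIMWLK evolution is
known to depart from that truncation~\cite{CK}. Soft radiation enters only through a
common form factor, for which~(\ref{crit}) is a sufficient condition. A prediction for
data would also have to include fragmentation and the gluon initiated channels. Our
results indicate that the most favorable events have nearly equal transverse momenta,
a gluon much less energetic than the quark, and moderate Sudakov logarithms.

\appendix
\section{Admissibility under BK evolution}

With a complex variable $\zeta$, the fixed coupling BK equation for $S=e^{-v}$ is
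\begin{equation}
\partial_YS(r)=\int d{\cal K}\,\big[S(|\zeta|r)\,S(|1-\zeta|r)-S(r)\big],\qquad
d{\cal K}=\frac{\alpha_sN}{2\pi^2}\,\frac{d^2\zeta}{|\zeta|^2|1-\zeta|^2}.
\end{equation}
As in the dipole cascade~\cite{Mueller}, the solution is defined by excluding very
small daughter dipoles and removing this restriction at the end. We exclude small
discs around $\zeta=0$ and $\zeta=1$. Then $\Gamma=\int d{\cal K}$ is finite, and
\begin{equation}
S_Y(r)=e^{-\Gamma Y}S_0(r)+\int_0^YdY'\,e^{-\Gamma(Y-Y')}
\int d{\cal K}\;S_{Y'}(|\zeta|r)\,S_{Y'}(|1-\zeta|r).
\end{equation}
We solve this by iteration, starting from $S_0$. The iteration converges and
preserves $0\le S\le1$.

Concavity of $v$ means that $S$ is log-convex in $s$. Log-convexity is preserved by
rescaling and by products, and by H\"older's inequality also by sums with positive
weights. Every iterate is therefore log-convex. The same argument applies to the
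variable $s^\gamma$.

The initial condition obeys $1-S_0\le Cr^{\nu}$ for some $1<\nu<2$, and
$S_0\le C_mr^{-m}$ for every $m>0$. We use $1-S_1S_2\le(1-S_1)+(1-S_2)$ and
$S_1S_2\le\min(S_1,S_2)$. By induction, every iterate satisfies
\begin{equation}
1-S_Y\le C\,e^{\chi Y}r^{\nu},\qquad S_Y\le C_m\,e^{\chi_mY}r^{-m},
\end{equation}
where
\[
\chi=\int d{\cal K}\,\Big||\zeta|^{\nu}+|1-\zeta|^{\nu}-1\Big|,\qquad
\chi_m=\int d{\cal K}\,\Big|\max(|\zeta|,|1-\zeta|)^{-m}-1\Big| .
\]
Both integrals converge over the whole plane, so these bounds do not depend on the
excluded discs. The bounds and log-convexity pass to the limit. Thus all three
conditions in~(\ref{adm}) hold at every $Y$.

\begin{thebibliography}{99}
\bibitem{PHENIX} PHENIX Collaboration, Phys.\ Rev.\ Lett.\ {\bf 107} (2011) 172301.
\bibitem{STAR} STAR Collaboration, Phys.\ Rev.\ Lett.\ {\bf 129} (2022) 092501.
\bibitem{ATLAS} ATLAS Collaboration, Phys.\ Rev.\ C {\bf 100} (2019) 034903.
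\bibitem{BKNW} R.~Baier, A.~Kovner, M.~Nardi and U.~A.~Wiedemann, arXiv:hep-ph/0506126.
\bibitem{NSZZ} N.~N.~Nikolaev, W.~Sch\"afer, B.~G.~Zakharov and V.~R.~Zoller,
arXiv:hep-ph/0504057.
\bibitem{Marquet} C.~Marquet, Nucl.\ Phys.\ A {\bf 796} (2007) 41.
\bibitem{LM} T.~Lappi and H.~M\"antysaari, Nucl.\ Phys.\ A {\bf 908} (2013) 51.
\bibitem{DMXY} F.~Dominguez, C.~Marquet, B.~W.~Xiao and F.~Yuan,
Phys.\ Rev.\ D {\bf 83} (2011) 105005.
\bibitem{ITMD} P.~Kotko, K.~Kutak, C.~Marquet, E.~Petreska, S.~Sapeta and
A.~van Hameren, JHEP {\bf 09} (2015) 106.
\bibitem{MPR} C.~Marquet, E.~Petreska and C.~Roiesnel, JHEP {\bf 10} (2016) 065.
\bibitem{vH} A.~van Hameren, P.~Kotko, K.~Kutak, C.~Marquet, E.~Petreska and
S.~Sapeta, JHEP {\bf 12} (2016) 034.
\bibitem{CKS} F.~Cougoulic, P.~Korcyl and T.~Stebel, arXiv:2603.15243.
\bibitem{MXY} A.~H.~Mueller, B.~W.~Xiao and F.~Yuan, arXiv:1308.2993.
\bibitem{SWXY} A.~Stasto, S.~Y.~Wei, B.~W.~Xiao and F.~Yuan, arXiv:1805.05712.
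\bibitem{dihadron} {\it Probing gluon saturation with forward di-hadron correlations
in proton-nucleus collisions}, arXiv:2512.21466.
\bibitem{CK} F.~Cougoulic and P.~Korcyl, arXiv:2608.30687.
\bibitem{review} P.~Caucal and F.~Salazar, arXiv:2610.26004.
\bibitem{JMR} J.~Jalilian-Marian and A.~H.~Rezaeian, Phys.\ Rev.\ D {\bf 86} (2012) 034016.
\bibitem{SXZ} A.~Stasto, B.~W.~Xiao and D.~Zaslavsky, Phys.\ Rev.\ D {\bf 86} (2012) 014009.
\bibitem{KS} K.~Kutak and S.~Sapeta, Phys.\ Rev.\ D {\bf 86} (2012) 094043.
\bibitem{JMK} J.~Jalilian-Marian and Y.~V.~Kovchegov, Phys.\ Rev.\ D {\bf 70} (2004) 114017.
\bibitem{GBW} K.~Golec-Biernat and M.~W\"usthoff, Phys.\ Rev.\ D {\bf 59} (1998) 014017.
\bibitem{Bal} I.~Balitsky, Nucl.\ Phys.\ B {\bf 463} (1996) 99.
\bibitem{Kov} Y.~V.~Kovchegov, Phys.\ Rev.\ D {\bf 60} (1999) 034008.
\bibitem{KKRW} Y.~V.~Kovchegov, J.~Kuokkanen, K.~Rummukainen and H.~Weigert,
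arXiv:0812.3238.
\bibitem{IIM} E.~Iancu, K.~Itakura and L.~McLerran, arXiv:hep-ph/0203137.
\bibitem{BP} R.~E.~Barlow and F.~Proschan, {\it Statistical Theory of Reliability and
Life Testing} (Holt, Rinehart and Winston, New York, 1975).
\bibitem{Mueller} A.~H.~Mueller, Nucl.\ Phys.\ B {\bf 415} (1994) 373.
\end{thebibliography}

\end{document}
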